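\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\g}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[The isotropic horospherical $p$-Minkowski problem]{The isotropic horospherical $p$-Minkowski problem\\ beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
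We study the isotropic horospherical $p$-Minkowski problem in $\Hn$, $n\ge2$, that is, the equation
\[
\g^{-p}\det\Big(D^2\g-\frac{|D\g|^2}{2\g}I+\frac{\g-\g^{-1}}{2}I\Big)=\gamma\quad\text{on }\Sn .
\]
Li and Xu classified its horospherically convex solutions for $p\ge -n$. Below the critical exponent $-n$, Li and Wan settled the uniqueness threshold in the hyperbolic plane. We prove, in every dimension and without any symmetry assumption, that the solution is unique for $-2n+\frac74\le p<-n$ and all $\gamma>0$. This range is sharp to leading order: for large $n$, non-constant solutions exist when $p\le -2n-2\sqrt{n\log n}$. The uniqueness theorem extends to the horospherical $p$-Christoffel-Minkowski problem. We also obtain a sharp Blaschke-Santal\'o type inequality for origin-symmetric domains.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of the $L_p$ Brunn-Minkowski theory in $\mathbb{R}^{n+1}$ is whether a convex body with isotropic $L_p$ surface area measure has to be a ball. Andrews \cite{An03} answered it in the plane. In higher dimensions, Brendle, Choi and Daskalopoulos \cite{BCD} completed the answer down to the critical exponent $-n-1$. Uniqueness for $p$ slightly below that exponent was obtained recently by Liu and Lu \cite{LL} and by Rajpal \cite{Raj}.

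Li and Xu \cite{LX} built a parallel theory in hyperbolic space. A smooth compact domain $\Omega\subset\Hn$ is \emph{uniformly h-convex} if the principal curvatures of its boundary exceed $1$. By \cite{ACW,LX}, such domains correspond, through their horospherical support functions $\log\g$, to smooth positive functions $\g$ on $\Sn$ with
\[
A[\g]:=D^2\g-\frac{|D\g|^2}{2\g}I+\frac{\g-\g^{-1}}{2}I>0 .
\]
Here $D$ is the connection of the round metric, whose measure we denote by $d\sigma$. The horospherical $p$-Minkowski problem prescribes the measure $\g^{-p}\det A[\g]\,d\sigma$. Its isotropic case is the following.

\begin{prob}\label{prob}
Given $p\in\mathbb{R}$ and $\gamma>0$, find all smooth $\g>0$ with $A[\g]>0$ and
\begin{equation}\label{1.1}
\g^{-p}\det A[\g]=\gamma\quad\text{on }\Sn .
\end{equation}
\end{prob}

Let $E_j$ be the $j$-th elementary symmetric function. For $0\le k\le n-1$, the isotropic horospherical $p$-Christoffel-Minkowski problem is
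\begin{equation}\label{1.2}
\g^{-p-k}E_{n-k}(A[\g])=\gamma\quad\text{on }\Sn ,
\end{equation}
and $k=0$ gives \eqref{1.1}. Throughout, a \emph{solution} is smooth and positive and satisfies $A[\g]>0$. Constant solutions describe geodesic balls centered at the origin. Their uniqueness is the starting point of the degree-theoretic existence results for non-constant data, see \cite{HLX}. The exponent $p=-n$ is critical, because \eqref{1.2} is then invariant under all isometries. The known uniqueness results are as follows.

\begin{thm}[\cite{LX,LW}]\label{Thm1.1}
\begin{enumerate}[(i)]
\item If $p>-n$, every solution to \eqref{1.2} is constant. If $p=-n$, every solution describes a geodesic ball.
\item Let $n=1$. If $-7\le p<-1$, every solution to \eqref{1.1} is constant. If $p<-7$ and $\gamma$ is large, there is a non-constant solution.
\end{enumerate}
\end{thm}

Part (i) is due to Li and Xu. Part (ii) was proved by Li and Wan through the period function of an ordinary differential equation. To our knowledge, no uniqueness theorem has been published for $n\ge2$ and $p<-n$. Our main result is the following.

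\begin{thm}\label{Thm1.2}
Let $n\ge2$, $0\le k\le n-2$ and
\[
-2n+k+\frac74\le p<-n .
\]
Then for every $\gamma>0$ equation \eqref{1.2} has exactly one solution, and it is constant. In particular, this holds for \eqref{1.1} when $-2n+\frac74\le p<-n$.
\end{thm}

For even solutions the range can be enlarged.

\begin{thm}\label{Thm1.3}
Let $n\ge2$. Suppose that either $k=0$ and $-2n-1\le p<-n$, or $1\le k\le n-2$ and $-2n+k\le p<-n$. Then every even solution to \eqref{1.2} is constant.
\end{thm}

\begin{cor}\label{Cor1.4}
Let $n\ge2$, and let $\Omega\subset\Hn$ be an origin-symmetric uniformly h-convex domain with the same volume as a geodesic ball of radius $r$. Then
\[
\frac{1}{|\Sn|}\int_{\Sn}\g^{-2n-1}d\sigma\le e^{-(2n+1)r},
\]
with equality if and only if $\Omega$ is a geodesic ball.
\end{cor}

For $p<-n$, the linearization of \eqref{1.1} at a constant can be degenerate only if $p<-3n-4$, and for $n=1$ this is the threshold $-7$ of Theorem \ref{Thm1.1}. One might therefore expect uniqueness for $-3n-4\le p<-n$. This fails in every dimension $n\ge2$, and the coefficient $2$ in Theorem \ref{Thm1.2} is the correct one.

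\begin{thm}\label{Thm1.5}
Equation \eqref{1.1} has non-constant even solutions, with arbitrarily large $\gamma$, in each of the following cases:
\begin{enumerate}[(i)]
\item $n\ge2$ and $p\le -3n-4+\delta_n$, for a certain $\delta_n>0$;
\item $n$ is sufficiently large and $p\le-2n-2\sqrt{n\log n}$.
\end{enumerate}
\end{thm}

Let $(p_n,-n)$ be the largest open interval of this form on which \eqref{1.1} is uniquely solvable for all $\gamma>0$. Then $p_1=-7$, while Theorems \ref{Thm1.2} and \ref{Thm1.5} give
\[
-3n-4<p_n\le-2n+\frac74\quad(n\ge2),\qquad p_n=-2n+O\big(\sqrt{n\log n}\big).
\]

\begin{rem}
We do not determine the exact value of $p_n$ for $n\ge 2$, and our uniqueness results do not cover $k=n-1$. For $1\le k\le n-2$, the uniqueness interval has length between $n-k-\frac74$ and $2(n-k)+4$, see Remark \ref{rem-bif}.
\end{rem}

Our argument starts from the idea of Ivaki and Milman \cite{IM}, who treated isotropic problems in Euclidean space by inserting the position vector into the local Alexandrov-Fenchel inequality; see also \cite{An97,Col} for that inequality. We apply it to the projection of $\Omega$ from the hyperboloid to $\mathbb{R}^{n+1}$, whose convexity was exploited by Hu, Li, Wan and Xu \cite{HLWX}. Xu \cite{Xu} and Bi and Hu \cite{BH} expressed weighted curvature integrals as mixed volumes involving this projection, and Lemma \ref{Lem3.1} rests on a variant of their representation. Without symmetry, the test functions need not have mean zero. We correct this by moving the origin, as in Hersch's argument \cite{Her}, which creates an error term since \eqref{1.2} is no longer isotropic. The key observation is that a Kazdan-Warner type identity gives the main part of this error a favorable sign, however far the origin has moved.

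Section \ref{sec:2} contains two integral formulas. In Section \ref{sec:3} we derive an inequality for h-convex domains from the Alexandrov-Fenchel inequality. Section \ref{sec:4} deals with the change of origin. Theorem \ref{Thm1.2} is proved in Section \ref{sec:5}, and the remaining results in Section \ref{sec:6}.

\section{Integral formulas}\label{sec:2}

Fix $n\ge2$ and $0\le k\le n-1$, and put $m=n-k$. In this section and the next, $\g$ is any smooth positive function with $A[\g]>0$, and $\Omega$ is the corresponding domain. Set
\begin{gather*}
u=\log\g,\qquad v=|Du|^2,\qquad w=1+v,\qquad \ep=\g^{-2},\\
C=w+\ep,\qquad S=w-\ep,\qquad R^2=C^2-4\ep=S^2+4\ep v .
\end{gather*}
Let $\la_1,\dots,\la_n>0$ be the eigenvalues of
\[
2\g^{-1}A[\g]=2D^2u+2Du\otimes Du+(1-\ep-v)I .
\]
At each point we compute in an orthonormal eigenbasis $e_1,\dots,e_n$, and we write $f_i$ for the derivative of a function or map $f$ along $e_i$. We put
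\[
t_i=\frac{\la_i+\ep}{w}>0,\qquad K_i=\la_i+C=w(1+t_i).
\]
The definitions give
\begin{equation}\label{2.1}
\la_i-S=w(t_i-1),\qquad u_{ii}=\tfrac12(\la_i-S)+v-u_i^2,\qquad v_i=(\la_i-S)u_i .
\end{equation}

We use the hyperboloid model $\Hn\subset\mathbb{R}^{n+1,1}$ with origin $(0,1)$. The following facts can be found in \cite[Section 5]{ACW} and \cite[Section 2]{LX}. We have $\g(z)=\max_{X\in\Omega}(-\langle X,(z,1)\rangle)$, and $\partial\Omega$ is parametrized over $z\in\Sn$ by
\[
X=(Y,c),\qquad c=\tfrac12\g C,\qquad Y=cz-\g\xi,\qquad \xi=z+Du .
\]
Its outer unit normal $\nu$ and its principal curvatures satisfy
\begin{equation}\label{2.2}
X-\nu=\g^{-1}(z,1),\qquad \kappa_i-1=2\ep/\la_i .
\end{equation}
In particular, the last coordinate of $\nu$ is $\frac12\g S$. Moreover $|Y|^2=c^2-1=\frac14\g^2R^2$. Differentiation gives
\begin{equation}\label{2.3}
\xi_i=\tfrac12K_ie_i-u_i\xi,\qquad c_i=\tfrac12\g\la_iu_i,\qquad Y_i=-\tfrac12\g\la_i(e_i-u_iz),
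\end{equation}
so the metric of $\partial\Omega$ is $\frac14\g^2\la_i^2\delta_{ij}$. Define
\[
d\mu=\g^{-k}E_m(A[\g])\,d\sigma=2^{-m}\g^{2m-n}E_m(\la)\,d\sigma,\qquad
\beta_i=\frac{\la_iE_{m-1}(\la|i)}{E_m(\la)},
\]
where $(\la|i)$ means that $\la_i$ is omitted. Then
\begin{equation}\label{2.4}
0<\beta_i\le1,\qquad \sum_i\beta_i=m,\qquad 1-\beta_i=\frac{E_m(\la|i)}{E_m(\la)} .
\end{equation}
By \eqref{2.2}, $d\mu$ is $E_k(\kappa-1)$ times the area element of $\partial\Omega$. As a measure on $\partial\Omega$ it is therefore independent of the choice of origin. Integrals are over $\Sn$ unless indicated otherwise, and $\dv$ refers to the round metric.

\begin{lem}\label{Lem2.1}
We have
\begin{equation}\label{2.5}
\int\sum_i\frac{\beta_i}{\la_i}\Big[\frac{1-\ep}{2}(\la_i-S)+(1+\ep)u_i^2\Big]d\mu=0 .
\end{equation}
For every smooth function $\eta$ on $\Sn$,
\begin{equation}\label{2.6}
\int\big[\dv(\eta Du)-n\eta v\big]d\mu=\int\sum_i\beta_i\Big[\frac{\eta}{2}(\la_i-S)+u_i\eta_i-\eta u_i^2\Big]d\mu .
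\end{equation}
\end{lem}

\begin{proof}
On $\partial\Omega$ we have $\Delta_{\partial\Omega}X=nX-(\sum_i\kappa_i)\nu$. By \eqref{2.2}, the last coordinate of this identity is $\Delta_{\partial\Omega}c=\g^{-1}\sum_i(\la_i-S)/\la_i$. Let $\psi$ be smooth. The divergence theorem on $\partial\Omega$ for the field $\g\psi\nabla c$, together with \eqref{2.3}, gives the case $j=n$ of
\begin{equation}\label{2.7}
\int\g^{2j-n}\sum_iE_{j-1}(\la|i)\big[\psi(\la_i-S)+2u_i(\psi u_i+\psi_i)\big]d\sigma=0,\qquad 1\le j\le n .
\end{equation}
Now replace $\g$ by $(1-\tau)^{-1/2}\g$, where $0\le\tau<1$. This changes $\la_i$ to $\la_i+\tau\ep$ and leaves the bracket unchanged. The coefficient of $\tau^{n-j}$ in the resulting polynomial identity is \eqref{2.7}.

Taking $j=m$ and $\psi=(1-\ep)/2$ gives \eqref{2.5}. By \eqref{2.1}, formula \eqref{2.6} holds with every $\beta_i$ replaced by $1$, which settles the case $m=n$. If $m<n$, then by \eqref{2.4} the difference of its two sides is a multiple of \eqref{2.7} with $j=m+1$ and $\psi=\ep\eta/2$.
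\end{proof}

\section{Consequences of the Alexandrov-Fenchel inequality}\label{sec:3}

For smooth functions $F,G$ on $\Sn$, let
\[
\mathcal B(F,G)=\int\sum_i\frac{\beta_i}{\g\la_i}\Big[K_i\Big(1-\frac{u_i^2}{w}\Big)FG-\frac{4w}{K_i}F_iG_i\Big]d\mu .
\]

\begin{lem}\label{Lem3.1}
\begin{enumerate}[(i)]
\item We have $\int\xi\,d\mu=0$.
\item If $\int F\sqrt w\,d\mu=0$, then $\mathcal B(F,F)\le0$.
\item If $\int \g Sf\,d\mu=0$, then
\[
m\int\g Sf^2d\mu\le2\int\g S^2\sum_i\frac{\beta_if_i^2}{\la_iK_i}\,d\mu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=-z/(2\g)$ and $N=-\xi/\sqrt w$. By \eqref{2.3},
\[
Z_i=-\tfrac12\g\ep(e_i-u_iz),\qquad N_i=-\frac{K_i}{2\sqrt w}\Big(e_i-\frac{u_i}{w}\xi\Big).
\]
Thus $Y$ and $Z$ are immersions of $\Sn$ in $\mathbb{R}^{n+1}$ with the same unit normal $N$, and their second fundamental forms $Y_i\cdot N_j$ and $Z_i\cdot N_j$ are positive definite. By Hadamard's theorem they bound smooth convex bodies $M$ and $M'$, and $N$ is a diffeomorphism. For $\tau\ge0$, the map $Y+\tau Z$ parametrizes the boundary of $M_\tau=M+\tau M'$. Its second fundamental form, area element and mean curvature are
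\[
b_{ij}=\frac{\g(\la_i+\tau\ep)K_i}{4\sqrt w}\delta_{ij},\qquad
da=\sqrt w\Big(\frac\g2\Big)^n\prod_i(\la_i+\tau\ep)\,d\sigma,\qquad
H=\sum_i\frac{|N_i|^2}{b_{ii}},
\]
where $|N_i|^2=\frac{K_i^2}{4w}(1-u_i^2/w)$.

Regard $F$ and $G$ as functions of the normal $N$, and extend the mixed volume $V$ multilinearly from support functions to smooth functions. The standard integral representations (see \cite{Sch,Col}) are
\begin{align*}
(n+1)V(F,M_\tau[n])&=\int F\,da,\\
n(n+1)V(F,G,M_\tau[n-1])&=\int\Big(HFG-\sum_i\frac{F_iG_i}{b_{ii}}\Big)da .
\end{align*}
Write $\mathcal C=(M[m-1],M'[k])$ and $c_0=2^k(n+1)\binom nk$. Since $n\binom{n-1}{k}=m\binom nk$, the coefficients of $\tau^k$ give
\begin{equation}\label{3.1}
\int F\sqrt w\,d\mu=c_0V(F,M,\mathcal C),\qquad \mathcal B(F,G)=mc_0V(F,G,\mathcal C).
\end{equation}
Mixed volumes vanish when one argument is a linear function of $N$, which proves (i). Let $h=Y\cdot N=\g S/(2\sqrt w)$ be the support function of $M$. For large $T$, $F+Th$ is a support function, so the Alexandrov-Fenchel inequality \cite{Sch} yields
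\[
V(F,M,\mathcal C)^2\ge V(F,F,\mathcal C)\,V(M,M,\mathcal C).
\]
This proves (ii). For (iii), apply (ii) to $F=hf$, and use $(hf)_i^2=h_i(hf^2)_i+h^2f_i^2$ together with the identity $\mathcal B(h,hf^2)=m\int hf^2\sqrt w\,d\mu$ from \eqref{3.1}.
\end{proof}

\begin{prop}\label{Prop3.2}
Suppose that
\begin{equation}\label{3.2}
\g\ge1\qquad\text{and}\qquad\int\sqrt{w/c}\;Y\,d\mu=0 .
\end{equation}
Then
\begin{equation}\label{3.3}
\int\sum_i\beta_i\Big[\frac{1-t_i}{1+t_i}+\frac v2+\frac{v-u_i^2}{2t_i}+u_i^2\Big(\frac1{wt_i}+\frac1{2(1+t_i)}-1\Big)\Big]d\mu\le0 .
\end{equation}
\end{prop}

\begin{proof}
Let $F=Y/\sqrt c$. From \eqref{2.3}, $Y\cdot Y_i=cc_i$ and $|Y|\le c$ we get
\[
|F|^2=\frac{\g R^2}{2C},\qquad
|F_i|^2=\frac1c\Big(\frac{\g^2\la_i^2}{4}+\frac{|Y|^2}{4c^2}c_i^2\Big)\le\frac{\g\la_i^2}{2C}\Big(1+\frac{u_i^2}{4}\Big).
\]
Apply Lemma \ref{Lem3.1} (ii) to the components of $F$, sum over the components, and add \eqref{2.5}. The result is $\int\sum_i\beta_i(U_i+u_i^2W_i)\,d\mu\le0$, where
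\begin{align*}
U_i&=\frac{R^2K_i}{2C\la_i}-\frac{2w\la_i}{CK_i}+\frac{(1-\ep)(\la_i-S)}{2\la_i},\\
W_i&=-\frac{R^2K_i}{2wC\la_i}-\frac{w\la_i}{2CK_i}+\frac{1+\ep}{\la_i}.
\end{align*}
We substitute $\frac{K_i}{C\la_i}=\frac1C+\frac1{\la_i}$ and $\frac{\la_i}{CK_i}=\frac1C-\frac1{K_i}$, and use the identities
\begin{gather*}
R^2-4w=C(C-4),\qquad R^2-(1-\ep)S=v(w+3\ep),\\
R^2=w^2+2w\ep-\ep(4-\ep).
\end{gather*}
This gives
\begin{align*}
U_i&=\frac{1-t_i}{1+t_i}+\frac v2+v\,\frac{w+3\ep}{2\la_i},\\
W_i+\frac{w+3\ep}{2\la_i}&=\frac1{2(1+t_i)}-1+\frac{2+3\ep}{2\la_i}+\frac{\ep(4-\ep)}{2w}\Big(\frac1C+\frac1{\la_i}\Big).
\end{align*}
Since $0<\ep\le1$, $\la_i\le wt_i$ and $u_i^2\le v$, the quantity $U_i+u_i^2W_i$ is at least the bracket in \eqref{3.3}.
\end{proof}

\section{Change of origin}\label{sec:4}

Any point of $\Hn$ can be made the origin by a Lorentz change of coordinates.

\begin{lem}\label{Lem4.1}
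For every uniformly h-convex domain $\Omega$ there is a choice of origin for which \eqref{3.2} holds.
\end{lem}

\begin{proof}
When $O$ is the origin, the functions $c$ and $w$ on $\partial\Omega$ are
\[
c_O=-\langle X,O\rangle,\qquad w_O=\langle X,O\rangle^2-\langle\nu,O\rangle^2,
\]
because $\frac14\g^2(C^2-S^2)=w$. The cone over $\Omega$ in $\mathbb{R}^{n+1,1}$ is convex. Hence $\int_{\partial\Omega}\sqrt{w_O/c_O}\,X\,d\mu$ is a positive multiple of a point $\Phi(O)\in\Omega$. The map $\Phi:\Omega\to\Omega$ is continuous, so it has a fixed point by Brouwer's theorem. With this point as the origin, the integral in \eqref{3.2} vanishes. Also $\g\ge1$, since the origin lies in $\Omega$.
\end{proof}

From now on $p<-n$, and we write $\alpha=-p-n>0$. The next proposition extracts from \eqref{1.2} an inequality that survives every change of origin.

\begin{prop}\label{Prop4.2}
Suppose that $\Omega$ solves \eqref{1.2} with respect to a point $O_0$, and let $u$ and $v$ be taken with respect to an arbitrary origin $O$. Then for every smooth function $\eta$,
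\begin{equation}\label{4.1}
\int\big[\dv(\eta Du)-n\eta v\big]d\mu\le\alpha\int\frac{1+\eta^2}{2}\,v\,d\mu .
\end{equation}
If $u$ is constant, then $O=O_0$.
\end{prop}

\begin{proof}
First take $O_0$ as the origin, and let $\g_0=e^{u_0}$ be the solution, so that $d\mu=\gamma\g_0^p\,d\sigma$. The identity $\int Df\,d\sigma=n\int fz\,d\sigma$ with $f=\g_0^p$ gives $p\int Du_0\,d\mu=n\int z\,d\mu$. Combined with Lemma \ref{Lem3.1} (i) and $p\ne-n$, it yields $\int z\,d\mu=0$. This is a Kazdan-Warner type identity, cf.\ \cite[Theorem 9.1]{LX}. By \eqref{2.2}, its coordinate-free form is
\begin{equation}\label{4.2}
\int_{\partial\Omega}\g_0\,(X-\nu)\,d\mu=\mu(\partial\Omega)\,O_0 .
\end{equation}

Now take $O$ as the origin. Write $O_0=(a,a_0)$, where $a_0^2=1+|a|^2$, and put $l(z)=a_0-a\cdot z>0$. On $\partial\Omega$ we have $1/\g_0=-\langle X-\nu,O_0\rangle=l/\g$. The measure $\g^{-n}d\sigma$ is the volume element induced by the map $X-\nu$, so it does not depend on the origin. Therefore \eqref{1.2} and the last coordinate of \eqref{4.2} become
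\begin{equation}\label{4.3}
d\mu=\gamma\,l^{\alpha}\g^p\,d\sigma,\qquad \int l^{-1}d\mu=a_0\int d\mu .
\end{equation}
Let $g=\log l$. By the first formula, every smooth vector field $\mathcal V$ on $\Sn$ satisfies
\begin{equation}\label{4.4}
\int\dv\mathcal V\,d\mu=\int\mathcal V\cdot\big((n+\alpha)Du-\alpha Dg\big)d\mu .
\end{equation}
From $\Delta l=n(a_0-l)$ and $|Dl|^2=2a_0l-l^2-1$ we get
\[
\Delta g=n(a_0l^{-1}-1)-|Dg|^2,\qquad |Dg|^2=|a|^2-(a_0-l^{-1})^2\le|a|^2 .
\]
Taking $\mathcal V=Dg$ in \eqref{4.4} and using the second formula of \eqref{4.3}, we find
\[
(n+\alpha)\int Du\cdot Dg\,d\mu=\int\big(n|a|^2+(\alpha-1)|Dg|^2\big)d\mu\ge(n+\alpha-1)\int|Dg|^2d\mu .
\]
As $n+\alpha>2$, this implies
\begin{equation}\label{4.5}
\int Du\cdot Dg\,d\mu\ge\frac12\int|Dg|^2d\mu .
\end{equation}
Consequently
\[
-\int\eta\,Du\cdot Dg\,d\mu\le\int\Big[(1-\eta)Du\cdot Dg-\frac12|Dg|^2\Big]d\mu\le\frac12\int(1-\eta)^2v\,d\mu .
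\]
Inequality \eqref{4.1} now follows from \eqref{4.4} with $\mathcal V=\eta Du$. If $u$ is constant, then \eqref{4.5} forces $Dg\equiv0$, that is, $a=0$.
\end{proof}

\section{Proof of Theorem \ref{Thm1.2}}\label{sec:5}

We need an elementary estimate. For $v>0$, $w=1+v$ and $t>0$, define
\begin{align*}
P(t)&=\frac{(t-1)^2}{2v(1+t)}+\frac{1+t}{4}+\frac1{2t},\\
Q(t)&=\frac{(t-1)^2}{2v(1+t)}+\frac{1+t}{4}+\frac1{2(1+t)}-\frac32+\frac1w\Big(\frac1t-\frac t2\Big).
\end{align*}

\begin{lem}\label{Lem5.1}
Let $y=v/w\in(0,1)$, $L=1-\frac38y$ and $P_0=\frac14+\frac1{\sqrt2}$. For all $t>0$,
\[
P(t)\ge\max\{L,P_0\},\qquad Q(t)>\frac L4-P_0=-\frac1{\sqrt2}-\frac{3y}{32}.
\]
\end{lem}

\begin{proof}
The bound $P\ge P_0$ follows from $\frac t4+\frac1{2t}\ge\frac1{\sqrt2}$. Since $\frac{1+t}4+\frac1{2t}=1+\frac{(t-1)(t-2)}{4t}$, we have $P\ge1$ unless $1<t<2$. In that interval,
\[
P=1-\frac{t-1}{4}+(t-1)^2\Big(\frac1{2v(1+t)}+\frac1{2t}\Big)\ge1-\frac{t-1}4+\frac{(t-1)^2}{6y}\ge1-\frac{3y}{32}\ge L .
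\]

For the second bound put $s=1+t$. We have
\[
\frac1w=1-y,\qquad \frac1v=\frac1y-1\ge\max\{3-4y,\,1-y\},\qquad \frac1t-\frac9{4s}+\frac14=\frac{(t-2)^2}{4ts}\ge0 .
\]
Hence $Q(t)\ge\widetilde Q(y)$, where
\[
\widetilde Q(y)=\max\{3-4y,\,1-y\}\frac{(s-2)^2}{2s}+\frac s4+\frac1{2s}-\frac32+(1-y)\Big(\frac9{4s}-\frac s2+\frac14\Big).
\]
For fixed $s$, this function is affine on $[0,\frac23]$ and on $[\frac23,1]$. So it suffices to check three values of $y$:
\begin{align*}
\widetilde Q(0)&=\frac{5s}4+\frac{35}{4s}-\frac{29}4\ge\frac{5\sqrt7}{2}-\frac{29}4>-0.64>-\frac1{\sqrt2},\\
\widetilde Q(\tfrac23)&=\frac s4+\frac{23}{12s}-\frac{25}{12}\ge\sqrt{\frac{23}{12}}-\frac{25}{12}>-0.7>-\frac1{\sqrt2},\\
\widetilde Q(1)&=\frac s4+\frac1{2s}-\frac32\ge\frac1{\sqrt2}-\frac32>-\frac1{\sqrt2}-\frac3{32}.
\end{align*}
The last inequality is equivalent to $\sqrt2>\frac{45}{32}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1.2}]
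The hypotheses say that $m\ge2$ and $0<\alpha\le m-\frac74$. Let $\Omega$ be the domain of a solution, and move the origin to the point given by Lemma \ref{Lem4.1}. Choose
\[
\eta=\frac12\Big(1+\frac1w\Big)=1-\frac y2 .
\]
Then $\frac12(1+\eta^2)=1-\frac y2+\frac{y^2}8\le L$, and $\eta_i=-\frac{t_i-1}{2w}u_i$ by \eqref{2.1}. Thus \eqref{4.1} and \eqref{2.6} give
\[
\alpha\int Lv\,d\mu\ge\int\sum_i\beta_i\Big[\frac{2+v}{4}(t_i-1)-u_i^2\Big(\frac12+\frac{t_i}{2w}\Big)\Big]d\mu .
\]
Add the nonpositive integral \eqref{3.3} to the right-hand side. Where $v=0$, the new integrand is $\sum_i\beta_i\frac{(t_i-1)^2}{2(1+t_i)}\ge0$. Discarding this set, we obtain
\begin{equation}\label{5.1}
\alpha\int Lv\,d\mu\ge\int_{\{v>0\}}\sum_i\beta_i\big[(v-u_i^2)P(t_i)+u_i^2Q(t_i)\big]d\mu .
\end{equation}
At a point with $v>0$, let $\theta=v^{-1}\sum_i\beta_iu_i^2$. By \eqref{2.4}, $0<\theta\le1$. Put $P_*=\max\{L,P_0\}>0$ and $Q_*=\frac L4-P_0<0$. By Lemma \ref{Lem5.1}, the integrand on the right of \eqref{5.1} is strictly larger than
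\begin{align*}
v\big[(m-\theta)P_*+\theta Q_*\big]&\ge v\big[(m-1)P_*+Q_*\big]\\
&\ge v\big[(m-2)L+P_0+Q_*\big]=\Big(m-\frac74\Big)Lv .
\end{align*}
Since $\alpha\le m-\frac74$, the open set $\{v>0\}$ must be empty. So $u$ is constant, and by Proposition \ref{Prop4.2} the origin has not moved. The original solution is therefore constant.

Finally, a constant $\g$ is a solution exactly when $\g>1$ and
\[
\binom nk\g^{-p-k}\Big(\frac{\g-\g^{-1}}2\Big)^{m}=\gamma .
\]
The left-hand side increases strictly from $0$ to $\infty$ on $(1,\infty)$, so there is exactly one such constant.
\end{proof}

\section{Proofs of Theorem \ref{Thm1.3}, Corollary \ref{Cor1.4} and Theorem \ref{Thm1.5}}\label{sec:6}

\subsection{Proof of Theorem \ref{Thm1.3}}

Let $m\ge2$, and let $\g$ be a non-constant even solution to \eqref{1.2} with $p<-n$. We must show that $\alpha>m$, and that $\alpha>n+1$ when $k=0$.

The origin is an interior point of $\Omega$, so $0<\ep<1$ and $S>0$. Since $Y$ is odd, Lemma \ref{Lem3.1} (iii) applies to its components. Summing over them and using \eqref{2.3}, we get
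\begin{equation}\label{6.1}
\int\g^3\sum_i\beta_i\Big[SR^2-2S^2\frac{\la_i}{K_i}(1+u_i^2)\Big]d\mu\le0 .
\end{equation}
Let $\omega=(1-\ep)^2(1+\ep)$ and $\eta=\g^3\omega$. As $\omega$ is an increasing function of $u$, we have $u_i\eta_i\ge3\eta u_i^2$. By \eqref{4.4} with $g=0$, the left-hand side of \eqref{2.6} equals $\alpha\int\eta v\,d\mu$. Combining \eqref{2.6} with \eqref{6.1} and $\la_i-S=K_i-2w$, we obtain
\begin{equation}\label{6.2}
(\alpha-m)\int\g^3\omega v\,d\mu\ge\int\g^3\sum_i\beta_i\,\Gamma_i(u_i^2)\,d\mu,
\end{equation}
where $\Gamma_i$ is the affine function
\[
\Gamma_i(x)=SR^2-2S^2(1+x)+\frac{2S^2C(1+x)}{K_i}+\omega\Big(\frac{K_i}2-1-2v+2x\Big).
\]
The two terms containing $K_i$ add up to at least $2S\sqrt{(1+x)C\omega}$. By squaring one checks that
\[
2S\sqrt{C(1+\ep)}\ge2S(1+\ep)+(1-\ep)v,\qquad \sqrt{wC(1+\ep)}\ge C .
\]
We insert these bounds and expand in $v$, using $S=1-\ep+v$ and $R^2=S^2+4\ep v$:
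\begin{align*}
\Gamma_i(0)&\ge2\ep(1-\ep^2)v+(1+\ep)v^2+v^3\ge v^2+v^3,\\
\Gamma_i(v)&\ge(1-\ep)(1+3\ep)v+(3\ep-1)v^2-v^3\ge\omega v-v^2-v^3 .
\end{align*}
The last inequality is strict where $v>0$. At such points, with $\theta\in(0,1]$ as in Section \ref{sec:5},
\[
\sum_i\beta_i\Gamma_i(u_i^2)>\theta\omega v+(m-2\theta)(v^2+v^3)\ge\theta\omega v .
\]
Where $v=0$ the sum is nonnegative. Hence \eqref{6.2} gives $\alpha>m$. If $k=0$, then $\theta=1$ and we get $\alpha>n+1$. \qed

\subsection{Proof of Corollary \ref{Cor1.4}}

Let $r(\Omega)$ be the radius of a ball with the same volume as $\Omega$. For $q>0$ put
\[
\mathcal R_q(\Omega)=e^{r(\Omega)}\Big(\fint\g^{-q}d\sigma\Big)^{1/q}.
\]
This quantity is nondecreasing in $q$, and it equals $1$ for balls centered at the origin. Li and Xu constructed a volume preserving flow of origin-symmetric uniformly h-convex domains which exists for all time and subconverges to a solution of \eqref{1.1}. Along this flow $\frac1p\int\g^pd\sigma$ decreases strictly, except at solutions. We need their result in the following form.

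\begin{prop}[{\cite[Section 7]{LX}}]\label{Prop6.1}
Let $p=-q<0$, and let $\Omega$ be origin-symmetric and uniformly h-convex. Then for some $\gamma>0$ there is an even solution to \eqref{1.1} whose domain $\Omega_*$ satisfies $\Vol(\Omega_*)=\Vol(\Omega)$ and $\mathcal R_q(\Omega_*)\ge\mathcal R_q(\Omega)$. The inequality is strict unless $\Omega$ itself solves \eqref{1.1} for some $\gamma$.
\end{prop}

For $q=2n+1$, Theorem \ref{Thm1.3} says that all even solutions are centered balls. Hence $\mathcal R_{2n+1}(\Omega)\le1$, with equality exactly for balls. This is Corollary \ref{Cor1.4}. \qed

\subsection{Proof of Theorem \ref{Thm1.5}}

Suppose that there are origin-symmetric uniformly h-convex domains of arbitrarily large volume with $\mathcal R_q>1$. For each $p\le-q$, Proposition \ref{Prop6.1} then gives non-constant even solutions $\g_*$ of arbitrarily large volume. Their constants $\gamma$ are unbounded, because $\gamma|\Sn|\ge\gamma\int\g_*^pd\sigma=|\partial\Omega_*|$. It remains to construct such domains. Fix a unit vector $\mathbf e\in\mathbb{R}^{n+1}$ and write $\zeta=z\cdot\mathbf e$. Recall that a ball of large radius $r$ has volume asymptotic to $\frac1n|\Sn|(e^r/2)^n$.

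\medskip
(i) Let $f=\zeta^2-\frac1{n+1}$, so that $\Delta f=-2(n+1)f$. For small $|\delta|$ and large $T$, the function $\g=Te^{\delta f}$ defines a uniformly h-convex domain $\Omega_{T,\delta}$, since
\[
2\g^{-1}A[\g]=B_\delta-\g^{-2}I,\qquad B_\delta=I+2\delta D^2f+\delta^2\big(2Df\otimes Df-|Df|^2I\big).
\]
Put $\rho_\delta=e^{n\delta f}\det B_\delta$. A variation $\dot u$ of the support function changes the volume at the rate $\int\dot u\det A[\g]\,d\sigma$. Varying first $T$ and then $\delta$, and letting $T\to\infty$, we find
\[
\frac{e^{r(\Omega_{T,\delta})}}{T}\to\Big(\fint\rho_\delta\Big)^{1/n},\qquad \frac{d}{d\delta}\fint\rho_\delta=n\fint f\rho_\delta .
\]
Therefore $J(\delta)=\lim_{T\to\infty}\log\mathcal R_q(\Omega_{T,\delta})$ exists, $J(0)=0$, and
\[
J'(\delta)=\frac{\fint f\rho_\delta}{\fint\rho_\delta}-\frac{\fint fe^{-q\delta f}}{\fint e^{-q\delta f}} .
\]
Take $q=3n+4$. Then
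\[
\log\rho_\delta=-q\delta f+\delta^2\big((2-n)|Df|^2-2|D^2f|^2\big)+O(\delta^3).
\]
Integration by parts gives $\fint f|Df|^2=(n+1)\fint f^3$. Bochner's formula reads $\frac12\Delta|Df|^2=|D^2f|^2-(n+3)|Df|^2$, and it gives $\fint f|D^2f|^2=2\fint f|Df|^2$. Hence
\[
J'(\delta)=-(n+1)(n+2)\,\delta^2\fint f^3+O(\delta^3),\qquad
\fint f^3=\frac{8n(n-1)}{(n+1)^3(n+3)(n+5)}>0 .
\]
So $J(\delta)>0$ for some small $\delta<0$. By continuity in $q$, this remains true for $q=3n+4-\delta_n$ with $\delta_n>0$ small.

\medskip
(ii) For $T>2$, consider the smoothed lens
\[
\Omega_T=\Big\{(x,x_{n+2})\in\Hn:\ x_{n+2}+\sqrt{1+(x\cdot\mathbf e)^2}\le T\Big\}.
\]
It is smooth and origin-symmetric. It is the intersection of the geodesic balls $\{x_{n+2}+s\,x\cdot\mathbf e\le T-\sqrt{1-s^2}\}$, $|s|<1$, and each of its boundary points lies on the boundary of one of them. Hence it is uniformly h-convex. On $\Omega_T$ we have $x_{n+2}+|x\cdot\mathbf e|\le T$ and $|x|\le T$, so
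\[
\g(z)=\max_{\Omega_T}\,(x_{n+2}-x\cdot z)\le T\big(1+\sqrt{1-\zeta^2}\big).
\]
The volume element of $\Hn$ is $dx/x_{n+2}$. By dominated convergence,
\[
T^{-n}\Vol(\Omega_T)\to\int_{\{|x|+|x\cdot\mathbf e|\le1\}}\frac{dx}{|x|}=\frac{|\Sn|}{n}\,b_n,\qquad
b_n=\fint(1+|\zeta|)^{-n}d\sigma=\frac{2|\mathbb S^{n-1}|}{n|\Sn|},
\]
where the last equality comes from stereographic projection. Thus $e^{r(\Omega_T)}/T\to2b_n^{1/n}$. With the substitution $|\zeta|=2s/(1+s^2)$ we obtain
\begin{equation}\label{6.3}
\begin{split}
\liminf_{T\to\infty}\mathcal R_q(\Omega_T)^q&\ge b_n^{q/n}\fint\Big(\frac{2}{1+\sqrt{1-\zeta^2}}\Big)^qd\sigma\\
&=2n\,b_n^{1+q/n}\int_0^1(1+s^2)^{q-2n+1}(1-s^4)^{n-1}ds .
\end{split}
\end{equation}
Let $\vartheta=\sqrt{(\log n)/n}$ and $q=2n+2n\vartheta$, and let $n\to\infty$. On the interval where $\vartheta\le s^2\le\vartheta+n^{-1/2}$, the logarithm of the last integrand is
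\[
2n\vartheta s^2-ns^4+o(1)=n\vartheta^2-n(s^2-\vartheta)^2+o(1)\ge\log n-1+o(1).
\]
The length of this interval is asymptotic to $\frac12(n\log n)^{-1/4}$. Since $b_n\sim\sqrt{2/(\pi n)}$, the factor $b_n^{1+q/n}=b_n^{3+2\vartheta}$ is of order $n^{-3/2}$. So the right-hand side of \eqref{6.3} is at least a positive constant times $(n/\log n)^{1/4}$, and it exceeds $1$ for large $n$. As $q=2n+2\sqrt{n\log n}$, Theorem \ref{Thm1.5} is proved. \qed

\begin{rem}\label{rem-bif}
For general $k$, the logarithm of the left-hand side of \eqref{1.2}, linearized in $u$ at a constant, is the operator
\[
\frac{2m}{n(1-\ep)}(\Delta+n)+\alpha .
\]
Suppose that $\alpha>2m(n+2)/n$. On functions of $\zeta$ alone, the eigenvalue belonging to $\zeta^2-\frac1{n+1}$ is simple, and it crosses zero transversally as $\ep$ runs through $(0,1)$. The theorem of Crandall and Rabinowitz \cite{CR} then gives non-constant solutions to \eqref{1.2} for suitable $\gamma$. Thus the uniqueness interval of Theorem \ref{Thm1.2}, which has length $m-\frac74$, cannot be extended beyond length $2m(n+2)/n\le 2m+4$.
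\end{rem}

\end{document}
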